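\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Travelling heteroclinic waves of all admissible speeds in a weakly coupled Frenkel-Kontorova chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dislocation moving steadily through a Frenkel-Kontorova chain is a travelling wave that leads from one well of the on-site potential to the next. Buffoni, Schwetlick and Zimmer constructed such waves at nearly sonic speed for potentials close to a piecewise quadratic one, and left open the trigonometric potential of the original model. We determine all speeds of such waves when the coupling is weak: for the trigonometric potential, a heteroclinic wave of speed $c>0$ exists if and only if $c$ is below an explicit critical speed $c_*$. The existence part holds for every even periodic potential with one nondegenerate barrier per period, and includes arbitrarily slow waves. For the trigonometric potential, $c_*$ is the exact supremum of the speeds at every coupling. Fast waves are found by a degree argument in which a first integral keeps the atoms inside their well. Slow waves are found by a max-min principle for the times at which an atom passes the bottom of the well.
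\end{abstract}

\section{Introduction}

The Frenkel-Kontorova chain~\cite{FK} consists of atoms of unit mass in a periodic on-site potential $g$, each tied to its two neighbours by springs of stiffness $\gamma>0$:
\begin{equation*}
  \ddot\upsilon_j=\gamma(\upsilon_{j+1}-2\upsilon_j+\upsilon_{j-1})-g'(\upsilon_j),\qquad j\in\ZZ.
\end{equation*}
In the original model $g$ is trigonometric. A motion $\upsilon_j(t)=u(j-ct)$ with speed $c>0$ solves these equations when
\begin{equation}
  \label{eq:tw}
  c^2u''(x)-\gamma\bigl[u(x+1)-2u(x)+u(x-1)\bigr]+g'(u(x))=0.
\end{equation}
A moving dislocation is a solution that lies in one well of $g$ far to the left and in the next well far to the right. Since the wells carry linear waves of every speed, one has to allow oscillating tails.

Small solutions of~\eqref{eq:tw} were analysed by Iooss and Kirchg\"assner~\cite{IK}. Dislocations have mostly been studied for piecewise quadratic $g$, where Fourier methods apply; see Atkinson and Cabrera~\cite{AC} and Kreiner and Zimmer~\cite{KZ11}. For smooth potentials there are computations~\cite{SZE}, and Iooss and Pelinovsky~\cite{IP} obtained dislocations near the sonic continuum limit under generic assumptions on a normal form. The trigonometric chain is also known to carry kinks between \emph{maxima} of $g$, at large speed~\cite{KZ09} and at weak coupling~\cite{So}. These join unstable states and are not dislocations.

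The closest earlier work is that of Buffoni, Schwetlick and Zimmer. They first smoothed the cusp of the piecewise quadratic potential~\cite{BSZ17} and then allowed slightly anharmonic wells~\cite{BSZ19}. Their main theorem~\cite[Theorem 2.1]{BSZ19} gives dislocations for $\gamma=1$, speeds close to $1$, a curvature of the wells tied to the speed, and $g$ sufficiently close to a piecewise quadratic function. They point out that it is not clear whether the trigonometric potential is covered.

Here we drop the closeness to a piecewise quadratic potential and ask for \emph{all} speeds. The natural conjecture is that, for the trigonometric potential and every $\gamma$, dislocations exist exactly for $0<c<c_*$, where $c_*$ is the linear spreading speed (see~\cite{vS}) of the unstable state at the top of the barrier. We prove this for all sufficiently small $\gamma$, uniformly down to $c=0$. The range includes the slow waves, for which the number of resonant phonons is unbounded. For general $\gamma$ we prove the conjecture only for $c$ above an explicit value $c_1<c_*$; the remaining speeds are left open. We also recover the existence statement of~\cite{BSZ19} in a wider range of parameters.

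Two mechanisms are used. For fast waves, a first integral prevents the solution from touching the top of a barrier. The corresponding device for fourth-order differential equations is well known; see Peletier and Troy~\cite{PT} and van den Berg and Vandervorst~\cite{BV}. For slow waves we use tails in which all atoms swing in phase, so that the springs are unstretched. These tails turn out to be exact ground states of a reduced energy, whatever the speed. The reduction follows Nehari's idea of optimising over the nodes of a solution~\cite{Ne} and is in the spirit of the anti-integrable limit~\cite{MA,BM}. The nonexistence proof uses an identity familiar from convolution models of phase transitions~\cite{BFRW}.

The proof is outlined at the end of Section~\ref{sec:setting}. The letter $C$ denotes positive constants whose value may vary.

\section{Setting and main result}
\label{sec:setting}

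We put the wells at the odd integers and choose the unit of time so that the barrier has curvature $-1$. Our assumption is
\begin{equation}
  \label{eq:G}
  g\in C^\infty(\RR)\text{ is even and $2$-periodic},\quad g'<0\text{ on }(0,1),\quad g''(0)=-1.
\end{equation}
In these units the original potential is $g(u)=\pi^{-2}\cos\pi u$. We call a solution $u\in C^2(\RR)$ of~\eqref{eq:tw} \emph{heteroclinic} if
\begin{equation*}
  -b<\liminf_{x\to-\infty}u\le\limsup_{x\to-\infty}u<0<\liminf_{x\to\infty}u\le\limsup_{x\to\infty}u<b,
\end{equation*}
where $b=2$ unless stated otherwise. Each tail thus stays in a compact subset of its own well. The critical speed $c_*=c_*(\gamma)>\sqrt\gamma$ is defined by
\begin{equation*}
  c_*^2:=\min_{\lambda>0}\frac{1+4\gamma\sinh^2(\lambda/2)}{\lambda^2}.
\end{equation*}

\begin{theorem}
  \label{thm:main}
  Let $g$ satisfy~\eqref{eq:G}.
  \begin{enumerate}
  \item There is $\gamma_0>0$, depending only on $g$, such that~\eqref{eq:tw} has an odd heteroclinic solution for every $\gamma\in(0,\gamma_0)$ and every $c\in(0,c_*)$. If $1/c\ge2.2\log(1/\gamma)$, the solution can be chosen to approach the orbit of a $1$-periodic wave train as $x\to\infty$.
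  \item If $g''\ge-1$ on $\RR$, there is no heteroclinic solution with $c\ge c_*$, whatever the value of $\gamma>0$.
  \item Let $g(u)=\pi^{-2}\cos\pi u$, let $\gamma>0$ be arbitrary, and define $c_1$ by
  \begin{equation*}
    \frac1{c_1}:=\max\left\{\frac{\pi}{\sqrt{8\gamma+0.88}}\,,\ \frac54\log\frac1\gamma-\frac74\right\}.
  \end{equation*}
  Then $c_1<c_*$, and there is an odd heteroclinic solution for every $c\in[c_1,c_*)$.
  \end{enumerate}
  In particular, the original Frenkel-Kontorova chain with $\gamma<\gamma_0$ has a heteroclinic wave of speed $c>0$ if and only if $c<c_*$.
\end{theorem}

The argument for fast waves does not use periodicity, and gives the following result for two-well potentials.

\begin{theorem}
  \label{thm:two}
  Let $\gamma>0$. Equation~\eqref{eq:tw} has an odd heteroclinic solution in each of the following cases.
  \begin{enumerate}
  \item The potential $g\in C^2(\RR)$ is even, $g''(0)=-1$, and $g(b)\ge g(0)$ for some $b>0$. For some $M\ge0$ we have $g'(v)\le Mv$ and $-g'(b-v)\le Mv$ on $[0,b]$, and $\frac2\pi\sqrt{2\gamma+M}<c<c_*$.
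  \item We have $g(u)=\frac\alpha2(u^2+1)-\alpha\psi_\eps(u)$ with $\alpha>0$, and $c>\frac2\pi\sqrt{2\gamma+\alpha/2}$. The functions $\psi_\eps\in C^1(\RR)$ are even, and $\psi_\eps'$ is uniformly bounded on $[0,2]$ and tends to $1$ locally uniformly on $(0,2]$ as $\eps\to0$. The parameter $\eps$ is below a threshold which is locally uniform in $(\alpha,\gamma,c)$.
  \end{enumerate}
\end{theorem}

The setting of~\cite[Theorem 2.1]{BSZ19} is the case $\gamma=1$, $\alpha=c^2\pi^2/4-2$ of part 2, in which the condition on $c$ holds automatically. The construction in~\cite{BSZ19} also shows that the tails converge to wave trains; we prove this only for the slow waves of Theorem~\ref{thm:main}. We do not estimate $\gamma_0$, and at weak coupling our tails have large amplitude.

From now on we use $t=x/c$ as the independent variable and set
\begin{equation*}
  T:=1/c,\qquad \Lambda:=\log(1/\gamma),\qquad V:=g(0)-g.
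\end{equation*}
Equation~\eqref{eq:tw} becomes
\begin{equation}
  \label{eq:main}
  \ddot u=V'(u)+\gamma\Delta_Tu,\qquad \Delta_Tu(t):=u(t+T)-2u(t)+u(t-T).
\end{equation}
The condition $c<c_*$ holds if and only if
\begin{equation*}
  \chi(\lambda):=1+2\gamma(\cosh\lambda T-1)-\lambda^2
\end{equation*}
is positive on $\RR$. Under~\eqref{eq:G} we have $V(2-v)=V(v)$, $V>0$ on $(0,2)$ and $2V(v)=v^2+O(v^4)$. Hence, for $a,\sigma\in[0,1]$ with $a+\sigma>0$,
\begin{equation}
  \label{eq:time}
  \int_a^1\frac{dv}{\sqrt{2V(v)+\sigma^2}}=\int_1^{2-a}\frac{dv}{\sqrt{2V(v)+\sigma^2}}=\log\frac1{a+\sigma}+O(1).
\end{equation}

\emph{Step 1: Continuation.} In Section~\ref{sec:cont} we solve a truncated problem on $[0,N]$ and let $N$ grow. This succeeds as long as no solution touches the boundary of the well.

\emph{Step 2: Fast waves.} In Section~\ref{sec:fast} a first integral excludes such contacts. This proves Theorem~\ref{thm:two} and, for small $\gamma$, covers $T\le1.2\Lambda$ and then $1.2\Lambda\le T\le2.2\Lambda$.

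\emph{Step 3: Slow waves.} In Section~\ref{sec:slow} a variational argument covers all $T\ge2.2\Lambda$.

\emph{Step 4: The speed limit.} Section~\ref{sec:end} proves nonexistence for $c\ge c_*$ and completes the proof of Theorem~\ref{thm:main}. Two auxiliary lemmas are proved in Appendix~\ref{app}.

\section{Construction of confined solutions}
\label{sec:cont}

Let $F$ be continuous on $[0,b]$ and put $P(u):=\int_0^uF$; the main example is $F=V'$. Let $\nu$ be one of the functions $\nu(z)=z$ and $\nu(z)=\max(z,0)$. For $0<N\le\infty$ and a function $u$ on $[0,N]$ with $u(0)=0$, let $\bar u$ be the odd extension to $\RR$ that is constant on $[N,\infty)$. We consider
\begin{equation}
  \label{eq:trunc}
  \begin{gathered}
  \ddot u=F(u)-2\gamma u+\gamma\,\nu\bigl(\bar u(t+T)+\bar u(t-T)\bigr)\quad\text{on }[0,N],\\
  u(0)=0,\qquad\dot u(0)=p.
  \end{gathered}
\end{equation}
A $C^2$ solution with $0\le u\le b$ is called \emph{confined}. It is \emph{regular} if $\nu$ never changes its argument in~\eqref{eq:trunc}.

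A \emph{contact} is a time $t_*\in(0,N]$ with $u(t_*)=0$ (lower contact) or $u(t_*)=b$ (upper contact). Its \emph{profile} is $y(s)=\bar u(t_*+s)$ or $y(s)=b-\bar u(t_*+s)$, respectively. If $N=\infty$ and $\liminf u=0$ or $\limsup u=b$, we count $t_*=\infty$ as a contact too. Its profile is a $C^2_{\rm loc}$ limit of $u(t_n+\cdot)$ or $b-u(t_n+\cdot)$, with $t_n\to\infty$ and $y(0)=0$. If $t_*=N<\infty$, then $y=0$ on $[0,\infty)$. In all other cases $y(0)=\dot y(0)=0$.

For $F=V'$, a regular confined solution with $N=\infty$ and no contact at infinity extends to an odd heteroclinic solution of~\eqref{eq:main}.

\begin{proposition}
  \label{prop:cont}
  Let $p>0$. If no confined solution with finite $N$ has a contact, then there is a confined solution with $N=\infty$.
\end{proposition}

\begin{proof}
Extend $F$ continuously to $\RR$, fix $N_0<\infty$, and let $X$ be the affine space of $u\in C^1([0,N_0])$ with $u(0)=0$ and $\dot u(0)=p$. For $0\le N\le N_0$, let $f_N[u]$ be the right-hand side of~\eqref{eq:trunc} formed with $u|_{[0,N]}$, and set
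\begin{equation*}
  \Phi_N(u)(t):=pt+\int_0^{\min(t,N)}(t-s)f_N[u](s)\,ds.
\end{equation*}
The map $(N,u)\mapsto\Phi_N(u)\in X$ is continuous and compact on bounded sets. Since $p>0$, the set
\begin{equation*}
  \mathcal O:=\{(N,u)\in[0,N_0]\times X:\ 0<u<b\text{ on }(0,N],\ \|u\|_{C^1}<r\}
\end{equation*}
is relatively open. Fixed points in its closure are confined on $[0,N]$, and so obey a $C^1$ bound independent of $r$. For large $r$ the hypothesis therefore excludes fixed points on $\partial\mathcal O$. By homotopy invariance, the Leray-Schauder degree of $\mathrm{id}-\Phi_N$ on the slice of $\mathcal O$ at $N$ does not depend on $N$. It equals $1$ at $N=0$, where $\Phi_0$ is constant. Thus there is a confined solution for every $N_0$. These solutions have uniformly bounded second derivatives, and the Arzel\`a-Ascoli theorem gives the claim.
\end{proof}

\begin{lemma}
  \label{lem:H}
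  For a regular confined solution, the quantity
  \begin{equation*}
    H:=\tfrac12\dot u(t)^2-P(u(t))+\gamma\int_t^{t+T}\bigl(\bar u(s-T)-u(t)\bigr)\dot{\bar u}(s)\,ds
  \end{equation*}
  does not depend on $t\in[0,N]$, and
  \begin{equation}
    \label{eq:H0}
    H=\tfrac12p^2+\gamma\bar u(T/2)^2-2\gamma\int_0^{T/2}\bar u(T-s)\dot{\bar u}(s)\,ds.
  \end{equation}
  At a contact with the value $z\in\{0,b\}$ and profile $y$,
  \begin{equation}
    \label{eq:Hc}
    H\ge-P(z)+\gamma\int_0^Ty(s-T)\dot y(s)\,ds.
  \end{equation}
\end{lemma}

\begin{proof}
The integral in the definition of $H$ has derivative $-\dot u\,\Delta_T\bar u$, so $H$ is constant. At $t=0$ it equals $-\int_0^T\bar u(T-s)\dot{\bar u}(s)\,ds$, and an integration by parts on $[T/2,T]$ gives~\eqref{eq:H0}. Evaluating $H$ at $t_*$, or along $t_n\to\infty$, gives~\eqref{eq:Hc}.
\end{proof}

We call a function $v$ on an interval starting at $0$ \emph{ordered} if
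\begin{equation*}
  v(s)\le v(s')\quad\text{whenever }s\le s'\text{ and }s+s'\le2T.
\end{equation*}
In particular, an ordered function is nondecreasing up to time $T$.

\begin{lemma}
  \label{lem:ord}
  An ordered confined solution is regular and satisfies
  \begin{equation}
    \label{eq:Hord}
    H\le\tfrac12p^2-\gamma\bar u(T/2)^2.
  \end{equation}
  If $p>0$, the profile of any contact satisfies $0\le y\le2b$ on $[-T,0]$, and a contact can occur with $N<T/2$ only if $\bar u(T/2)=b$.
\end{lemma}

\begin{proof}
The function $\bar u$ is ordered on $[0,\infty)$ as well. Hence $\bar u(t+T)\ge\bar u(T-t)=-\bar u(t-T)$ for $0\le t\le T$, which gives regularity. The integral in~\eqref{eq:H0} is at least $\bar u(T/2)^2$. If $p>0$, monotonicity shows that lower contacts have $t_*>T$, and the remaining claims follow.
\end{proof}

\section{Existence of fast heteroclinic connections}
\label{sec:fast}

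\subsection{Ordered launches}

In this subsection $g\in C^2$ is even, $g''(0)=-1$ and $g(b)\ge g(0)$. For $\eta>0$, an \emph{$\eta$-launch} is a $C^2$ function $v$ on an interval starting at $0$, with values in $[0,b]$, such that $v(0)=0$, $0\le\dot v(0)\le\eta$ and
\begin{equation*}
  0\le\ddot v-W'(v)+2(\gamma+\eta)v\le2b(\gamma+\eta),
\end{equation*}
where $W=V$ or $W=V(b-\cdot)$. It describes an atom that leaves the boundary of the well while its neighbours move arbitrarily inside the well.

\begin{proposition}
  \label{prop:fast}
  Let $c<c_*$. If for some $\eta>0$ all $\eta$-launches are ordered, then~\eqref{eq:main} has an odd heteroclinic solution.
\end{proposition}

\begin{proof}
We use~\eqref{eq:trunc} with $\nu(z)=\max(z,0)$ and $F(u)=V'(u)+\mu(b-2u)$, where $\mu,p\in[0,\eta]$. Then $P(b)=V(b)\le0$. The term $\nu(\cdots)$ lies in $[0,2b]$. It follows that every confined solution is an $\eta$-launch, and so is every contact profile on $0\le s\le N-t_*$. Thus Lemma~\ref{lem:ord} applies, and $\dot y\ge0$ on $[0,T]$. By~\eqref{eq:Hc},
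\begin{equation}
  \label{eq:Hpos}
  H\ge0\quad\text{if there is a contact and $p>0$, or a contact at infinity.}
\end{equation}

Let $\mu,p>0$, and choose $\rho\in(0,b)$ with $F(u)-2\gamma u\ge\mu b/2$ on $[0,\rho]$. A confined solution with a contact satisfies $\bar u(T/2)\ge\min(\rho,\mu bT^2/16)$: for $N\ge T/2$ this follows from monotonicity and the equation, and otherwise from Lemma~\ref{lem:ord}. For sufficiently small $p\in(0,\mu]$, estimate~\eqref{eq:Hord} then gives $H<0$, contradicting~\eqref{eq:Hpos}. So there are no contacts, and Proposition~\ref{prop:cont} yields a solution $u_\mu$ with $0<u_\mu<b$ on $(0,\infty)$.

Along a sequence $\mu\to0$, the functions $u_\mu$ converge locally to a confined solution $u$ with $\mu=p=0$. Let $\theta$ and $R$ be as in Lemma~\ref{lem:osc}. There is $\rho_0>0$, independent of $\mu$, with $F(v)\ge(1-\theta)v$ on $[0,\rho_0]$. That lemma shows that $\max_{[1,1+R]}u_\mu>\rho_0$. Hence $u\not\equiv0$.

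Suppose $u(T/2)=0$. Then $u=0$ on $[0,T/2]$, and the equation at $t=T/2$ gives $u(3T/2)=u(T/2)=0$. Since $u(T/2+\cdot)$ is a launch, it is nondecreasing on $[0,T]$, so $u=0$ on $[0,3T/2]$. Solving~\eqref{eq:main} for $u(t+T)$ now gives $u\equiv0$, a contradiction. Therefore $H\le-\gamma u(T/2)^2<0$, and by~\eqref{eq:Hpos} there is no contact at infinity.
\end{proof}

\begin{lemma}
  \label{lem:crit}
  All $\eta$-launches are ordered for small $\eta>0$ in each of the following cases.
  \begin{enumerate}
  \item $(2\gamma+M)T^2<\pi^2/4$, with $M$ as in Theorem~\ref{thm:two}.
  \item The potential satisfies~\eqref{eq:G}, $b=2$, $\gamma<1/2$, and there is $\bar v\in(0,2)$ such that $V(v)>\gamma v^2$ on $(0,\bar v]$ and
  \begin{equation}
    \label{eq:crit}
    2T<\int_0^{\bar v}\frac{dv}{\sqrt{2V(v)+2\gamma v(4-v)}}+\int_0^{\bar v}\frac{dv}{\sqrt{2V(v)+8\gamma}}.
  \end{equation}
  \end{enumerate}
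\end{lemma}

\begin{proof}
1. A launch satisfies $f:=\ddot v+\omega^2v\ge0$, where $\omega^2=2(\gamma+\eta)+M$ and $\omega T<\pi/2$ for small $\eta$. We have
\begin{equation*}
  \omega v(s)=\dot v(0)\sin\omega s+\int_0^s\sin\omega(s-r)f(r)\,dr.
\end{equation*}
The sine is ordered in the sense that $\sin a'\ge\sin a\ge0$ if $0\le a\le a'$ and $a+a'\le\pi$. Hence, for $s\le s'$ with $s+s'\le2T$,
\begin{equation}
  \label{eq:slope}
  v(s')-v(s)\ge\dot v(0)\frac{\sin\omega s'-\sin\omega s}{\omega}\ge\frac2\pi\cos(\omega T)\,\dot v(0)(s'-s).
\end{equation}

2. Put $\tilde\gamma=\gamma+\eta$. Let $\Theta_1(z)$ and $\Theta_2(z)$ be the two integrals in~\eqref{eq:crit}, taken over $[0,z]$, with $\tilde\gamma$ in place of $\gamma$ and $\eta^2$ added under the roots. Then $\Theta_1\ge\Theta_2$. For small $\eta$ we still have $\tilde\gamma<1/2$, $V(v)>\tilde\gamma v^2$ on $(0,\bar v]$, and $2T<\Theta_1(\bar v)+\Theta_2(\bar v)$.

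Suppose a launch has $v(s')<v(s)$ with $s<s'$. Let $[0,m]$ be the maximal interval on which $v$ is nondecreasing, so that $m<s'$ and $\dot v(m)=0$. The function $e:=\frac12\dot v^2-V(v)+\tilde\gamma v^2$ satisfies $\dot e=\phi\dot v$ with $0\le\phi\le4\tilde\gamma$. Thus $0\le e\le\frac12\eta^2+4\tilde\gamma v$ on $[0,m]$. It follows that $\frac d{ds}\Theta_1(v)\le1$ on $[0,m]$ and that $V(v(m))\le\tilde\gamma v(m)^2$. The case $v(m)=0$ is impossible, because $v$ is convex while it is small. So $v(m)>\bar v$.

Every descent of $v$ begins at a critical point, where $e\le4\tilde\gamma$, and $e$ does not increase during the descent. Hence $\frac d{ds}\Theta_2(v)\ge-1$ everywhere. With $z:=\min(v(s'),\bar v)$ we obtain
\begin{equation*}
  s\ge\Theta_1(z)\ge\Theta_2(z),\qquad s'\ge\Theta_1(\bar v)+\Theta_2(\bar v)-\Theta_2(z).
\end{equation*}
Therefore $s+s'>2T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

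Part 1 follows from Proposition~\ref{prop:fast} and Lemma~\ref{lem:crit}.

For part 2 we use~\eqref{eq:trunc} with $b=2$, $F(u)=\alpha(\psi_\eps'(u)-u)$ and $\nu(z)=\max(z,0)$. Put $\omega^2=2\gamma+\alpha/2$, so that $\omega T<\pi/2$, and
\begin{equation*}
  \delta:=\frac12\min\left\{1,\frac{\alpha}{2\omega^2}\left(1-\cos\frac{\omega T}2\right)\right\},\qquad p:=\sqrt\gamma\,\delta.
\end{equation*}
Take $\eps_n\to0$. The parameters $(\alpha,\gamma,c)$ may also vary along the sequence and converge to the given ones. Let $v_n$ be a confined solution, or a contact profile on $[0,N-t_*]$ with $t_*\ne N$ or $t_*=\infty$. If its interval ends before $2T$, continue it as a $C^1$ solution of $\ddot v+\omega^2v=0$.

The functions $\ddot v_n$ are bounded, so a subsequence converges in $C^1([0,2T])$ to some $v\in W^{2,\infty}$. On the limit of the original intervals we have
\begin{equation*}
  \ddot v+\omega^2v\ge\alpha(1-v/2)\quad\text{where }0<v<2,
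\end{equation*}
and $\ddot v=0$ almost everywhere on $\{v=0\}\cup\{v=2\}$. Thus $\ddot v+\omega^2v\ge0$ almost everywhere, and~\eqref{eq:slope} holds for $v$.

Apply this first to confined solutions, for which $\dot v(0)=p>0$. Difference quotients converge uniformly, so for small $\eps$ all confined solutions are ordered. Moreover, those with a contact have $\bar u(T/2)\ge\delta$. For $N<T/2$ this is Lemma~\ref{lem:ord}. Otherwise the limit $v$ is positive and increasing on $(0,T/2]$, and either $v(T/2)\ge1$ or $\ddot v+\omega^2v\ge\alpha/2$ there; in both cases $v(T/2)\ge2\delta$. By~\eqref{eq:Hord}, a solution with a contact has $H\le-\gamma\delta^2/4$.

Applied to profiles, the same argument gives $\dot y\ge-o(1)$ on $[0,T]$ as $\eps\to0$. Since $P(2)\to0$, inequality~\eqref{eq:Hc} yields $H\ge-o(1)$. Hence there are no contacts for small $\eps$, and Proposition~\ref{prop:cont} completes the proof. \qed

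\subsection{Intermediate speeds}

At lower speeds launches need not be ordered. We compensate by choosing $p$ so that $H$ is negative with a definite margin.

\begin{proposition}
  \label{prop:mid}
  Let $g$ satisfy~\eqref{eq:G}. If $\gamma$ is small enough and $1.2\Lambda\le T\le2.2\Lambda$, then~\eqref{eq:main} has an odd heteroclinic solution.
\end{proposition}

\begin{proof}
We use~\eqref{eq:trunc} with $b=2$, $F=V'$, $\nu(z)=z$ and $p=e^{-\tau}$, where $\tau:=(T+\Lambda)/4$. Then
\begin{equation*}
  0.55\Lambda\le\tau\le0.8\Lambda,\qquad0.1\Lambda\le T-2\tau\le0.6\Lambda.
\end{equation*}
By Proposition~\ref{prop:cont} it suffices to exclude contacts, including those at infinity. So let $u$ be a confined solution with a contact, and note that $|\ddot u-V'(u)|\le6\gamma$. All estimates below are uniform as $\gamma\to0$.

\emph{Upper bound for $H$.} During the first ascent, $|\dot u^2-2V(u)-p^2|\le12\gamma u$. Since $\gamma\le\gamma^{0.2}p$, this gives
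\begin{equation*}
  \dot u=\bigl(1+O(\gamma^{0.2})\bigr)\sqrt{2V(u)+p^2}\quad\text{until $u$ reaches }2-\gamma^{0.4}.
\end{equation*}
That value is reached, because there is a contact. By~\eqref{eq:time}, for $0\le a\le0.4$, the values $\gamma^a$ and $2-\gamma^a$ are first attained at times $\tau-a\Lambda+O(1)$ and $\tau+a\Lambda+O(1)$. A descent starts at a critical point, and so satisfies $\dot u^2\le2V(u)+24\gamma$. A return from $2-\gamma^{0.4}$ to $2-\gamma^{0.05}$ therefore takes at least $0.35\Lambda-O(1)$. Consequently $u$ increases on $[0,T/2]$, $u(\tau-0.1\Lambda)=o(1)$, and
\begin{equation}
  \label{eq:plateau}
  \bar u=2-o(1)\quad\text{on }[\tau+0.05\Lambda,\tau+0.7\Lambda].
\end{equation}
This interval contains $T-s$ for all $s\in[\tau-0.1\Lambda,T/2]$. The integral in~\eqref{eq:H0} is thus at least $4-o(1)$. As $p^2\le\gamma^{1.1}$, we find $H\le-3\gamma$.

\emph{Lower bound for $H$.} If $t_*=N<\infty$, then~\eqref{eq:Hc} gives $H\ge0$. Otherwise $y(0)=\dot y(0)=0$ and $|\ddot y-V'(y)|\le6\gamma$ for $-t_*\le s\le N-t_*$. Since $|V'(y)|\le1.1y$ for small $y\ge0$, Gronwall's inequality gives $y(s)\le C\gamma e^{1.05|s|}$ as long as $y$ is small. As $u$ takes the value $1$ before $t_*$, we get $t_*>0.9\Lambda$ and
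\begin{equation}
  \label{eq:small}
  0\le y(s)\le C\gamma^{0.05}\quad\text{for }|s|\le0.9\Lambda.
\end{equation}
By~\eqref{eq:plateau}, a lower contact therefore has $t_*\ge\tau+1.6\Lambda>T$. For either kind of contact, $0\le y\le4$ on $[-T,0]$.

We have $|\dot y|\le C$, and hence $|\dot y^2-2V(y)|\le C\gamma\Lambda$ for $0\le s\le\min(1.3\Lambda,N-t_*)$. On this interval $y<2-\gamma^{0.45}$: reaching $1$ takes at least $0.9\Lambda$, and going on to $2-\gamma^{0.45}$ takes at least $0.45\Lambda-O(1)$ by~\eqref{eq:time}. Also $\dot y\ne0$ where $\gamma^{0.45}\le y\le2-\gamma^{0.45}$, so $y$ keeps increasing once it has reached $\gamma^{0.45}$. Thus $\dot y\ge-C\gamma^{0.45}$ on $[0,1.3\Lambda]$.

For $1.3\Lambda\le s\le T$, estimate~\eqref{eq:small} applies to $y(s-T)$. Altogether, \eqref{eq:Hc} gives $H\ge-C\gamma^{1.05}\Lambda$, which contradicts the upper bound.
\end{proof}

\section{Existence of slow heteroclinic connections}
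\label{sec:slow}

In this section $g$ satisfies~\eqref{eq:G} and $T\ge2.2\Lambda$, so that $e^{-T/2}\le\gamma^{1.1}$. Constants, and the smallness required of $\gamma$, depend only on $g$ and not on $T$.

\begin{proposition}
  \label{prop:slow}
  For small $\gamma$, equation~\eqref{eq:main} has an odd solution $u$ with the following property. There are times $t_n$ with $t_{n+1}-t_n\to T/2$ such that $u(t_{2j-1}+\cdot)$ converges locally uniformly, as $j\to\infty$, to a $T$-periodic solution with values in $(0,2)$.
\end{proposition}

The proof is given in Subsection~\ref{sec:proofslow}.

\subsection{Approximate solutions and a reduced energy}

We build approximate solutions from long \emph{arcs} of the uncoupled equation $\ddot q=V'(q)$, described in Lemma~\ref{lem:arcs}. A lower or upper arc of length $L\ge\ell$ leaves the value $1$ and returns to it, staying in $(0,1)$ or $(1,2)$, and has energy $-E(L)$. A crossing arc increases from $-1$ to $1$ and has energy $E^c(L)$.

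A \emph{schedule} is a sequence $\bt=(t_n)_{n\ge1}$ with
\begin{equation}
  \label{eq:constr}
  t_1\ge T/2,\qquad L_n:=t_{n+1}-t_n\ge\ell.
\end{equation}
Let $q_\bt$ be the odd function that is a crossing arc on $[-t_1,t_1]$, an upper arc on $[t_n,t_{n+1}]$ for odd $n$, and a lower arc there for even $n$. Schedules form a convex set. Along a segment from $\bt$ to $\bt'$, the derivative of $q_\bt$ solves the linearised equation on each arc, with boundary values $-(t_n'-t_n)\dot q_\bt(t_n\pm)$. So Lemma~\ref{lem:arcs} gives
\begin{equation}
  \label{eq:lip}
  \|q_\bt-q_{\bt'}\|_{L^2(\RR)}^2\le C\sum_n|t_n-t_n'|^2.
\end{equation}

Put $E_*:=E(T/2)$ and
\begin{equation*}
  w(L):=\int_{T/2}^L\bigl(E_*-E(s)\bigr)ds,\qquad w_0(t):=\int_{T/2}^t\bigl(E_*+E^c(2s)\bigr)ds.
\end{equation*}
The function $w$ is convex and nonnegative, and vanishes only at $T/2$. Both $w$ and $w_0$ tend to infinity at infinity. Moreover,
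\begin{equation}
  \label{eq:w}
  w(\ell)\ge C^{-1},\qquad w(L)+w(T-L)\le Ce^{-L}\quad\text{for }\ell\le L\le T/2.
\end{equation}
With $D(u):=\int_\RR(u(t+T)-u(t))^2dt$, define
\begin{equation*}
  \sE_0(\bt):=2w_0(t_1)+2\sum_{n\ge1}w(L_n)+\frac\gamma2D(q_\bt)\in[0,\infty].
\end{equation*}

Let $\sE_0(\bt)<\infty$ and write $q=q_\bt$. For a small constant $\rho>0$, let $B_\bt$ be the closed convex set of odd $v\in H^1(\RR)$ with $\|v\|_\infty\le\rho$ and $v(t_n)=0$ for all $n$. For $v\in B_\bt$ set
\begin{align*}
  \sR(\bt,v)&:=\int_\RR\Bigl(\tfrac12\dot v^2+V(q+v)-V(q)-V'(q)v\Bigr)dt-\frac\gamma2\bigl(D(q+v)-D(q)\bigr),\\
  \sF(\bt,q+v)&:=\sE_0(\bt)-\sR(\bt,v).
\end{align*}
The functional $\sF$ is a renormalisation of $-J$, where
\begin{equation*}
  J(u)=\int_\RR\Bigl(\tfrac12\dot u^2+V(u)-\frac\gamma2\bigl(u(t+T)-u(t)\bigr)^2\Bigr)dt
\end{equation*}
is the formal action of~\eqref{eq:main}. More precisely, if $\bt,\bt'$ differ in one entry and $u,u'$ agree outside a bounded set, then
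\begin{equation}
  \label{eq:local}
  \sF(\bt',u')-\sF(\bt,u)=J(u)-J(u'),
\end{equation}
where the right-hand side is the integral of the difference of the integrands. Indeed, $\int(\dot q\dot v+V'(q)v)\,dt=0$ on each arc. The derivative of the action of an arc with respect to its length is minus its energy. Finally, the terms containing $E_*$ cancel because the total length is unchanged.

\begin{lemma}
  \label{lem:inner}
  If $\rho$ and $\gamma$ are small, $\sF(\bt,\cdot)$ has a unique maximiser $u_\bt=q_\bt+v_\bt$ on $q_\bt+B_\bt$. Its maximum $\sE(\bt)$ satisfies
  \begin{equation}
    \label{eq:EE0}
    \sE_0(\bt)\le\sE(\bt)\le(1+C\gamma)\sE_0(\bt),\qquad\|v_\bt\|_{H^1}\le C\gamma\sqrt{D(q_\bt)},
  \end{equation}
  and $\sF(\bt,u)\le\sE(\bt)-C^{-1}\|u-u_\bt\|_{H^1}^2$ for all $u\in q_\bt+B_\bt$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:arcs} and $D(z)\le4\|z\|_{L^2}^2$, the second variation of $\sR(\bt,\cdot)$ on $B_\bt$ is at least $(\kappa-\rho\|V'''\|_\infty-4\gamma)\|z\|_{H^1}^2\ge\frac\kappa2\|z\|_{H^1}^2$. So $\sR(\bt,\cdot)$ is uniformly convex. It vanishes at $v=0$, and
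\begin{equation*}
  \sR(\bt,v)\ge\frac\kappa4\|v\|_{H^1}^2-2\gamma\sqrt{D(q_\bt)}\,\|v\|_{L^2}.
\end{equation*}
All claims follow, since $\gamma D(q_\bt)\le2\sE_0(\bt)$.
\end{proof}

\subsection{Minimisation over schedules}

\begin{lemma}
  \label{lem:min}
  For small $\gamma$, the function $\sE$ attains its minimum over all schedules with $\sE_0<\infty$. A minimiser satisfies $\sE(\bt)\le C\gamma\Lambda$, and all inequalities in~\eqref{eq:constr} are strict for it.
\end{lemma}

\begin{proof}
\emph{A competitor.} We let the upper arcs widen slowly:
\begin{equation*}
  t_{2j-1}=(j-\tfrac12)T,\qquad t_{2j}=t_{2j-1}+\omega_j,\qquad\omega_j:=\min(\Lambda+2\log j,\,T/2).
\end{equation*}
Then $w_0(t_1)=0$, and $\sum w(L_n)\le C\gamma\sum j^{-2}$ by~\eqref{eq:w}. On $t\ge T/2$, the function $q_\bt(\cdot+T)$ belongs to the schedule with $\omega_{j+1}$ in place of $\omega_j$. By~\eqref{eq:lip}, this half-line contributes at most $C\sum(\omega_{j+1}-\omega_j)^2\le C$ to $D(q_\bt)$. By symmetry, so does $t\le-3T/2$. The remaining interval contributes at most $C\int_0^{3T/2}q_\bt^2\le C\Lambda$, because crossing arcs and lower arcs are bounded in $L^2$. Hence $\inf\sE\le C\gamma\Lambda$.

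\emph{Existence.} Let $\bt^k$ be a minimising sequence. The growth of $w_0$ and $w$ bounds $t_1^k$ and each $L_n^k$. So we may assume $t_n^k\to t_n$ for every $n$. Fatou's lemma gives $\sE_0(\bt)\le\liminf\sE_0(\bt^k)$. Let $v\in B_\bt$ have compact support. Composing it with the piecewise affine odd map that sends each $t_n^k$ to $t_n$ gives $v^k\in B_{\bt^k}$, and $\sR(\bt^k,v^k)\to\sR(\bt,v)$. Hence $\sE_0(\bt)-\sR(\bt,v)\le\liminf\sE(\bt^k)$. Such $v$ are dense in $B_\bt$, so $\bt$ is a minimiser.

\emph{The constraints.} Since $w(L_n)\le C\gamma\Lambda<w(\ell)$, we have $L_n>\ell$. Suppose $t_1=T/2$. For $\sigma\ge0$, let $\bt+\sigma$ be the schedule $(t_n+\sigma)$, and let $q^\sigma$ equal $q_{\bt+\sigma}$ on $(0,\infty)$ and $0$ elsewhere. Expanding the square gives
\begin{equation*}
  D(q_{\bt+\sigma})=2D(q^\sigma)+2O(\sigma),\qquad O(\sigma):=\int_0^Tq^\sigma(s)q^\sigma(T-s)\,ds.
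\end{equation*}
We have $O(0)\ge c_0$ for a constant $c_0>0$, because $q^0\ge0$, $q^0(T/2)=1$ and $|\dot q^0|\le C$. On the other hand, $O(\sigma)\le4\int_0^{T/2}q^\sigma\le Ce^{-\sigma}$ by Lemma~\ref{lem:arcs}.

The translate $q^\sigma(\cdot+\sigma)$ depends on $\sigma$ only on $(-\sigma,t_1)$. There its derivative with respect to $\sigma$ solves the linearised equation, with boundary values $\sqrt{2E^c(T+2\sigma)}\le Ce^{-T/2}$ and $0$. Lemma~\ref{lem:arcs} gives $\|q^\sigma(\cdot+\sigma)-q^0\|_{L^2}\le C\sigma\gamma^{1.1}$. Fix $\sigma$ so large that $O(\sigma)\le c_0/2$. As $D(q^0)\le C\Lambda$, we get $D(q^\sigma)\le D(q^0)+o(1)$ as $\gamma\to0$. Also $w_0(T/2+\sigma)\le C\sigma\gamma^{1.1}$, and the $L_n$ are unchanged. So $\sE_0(\bt+\sigma)\le\sE_0(\bt)-c_0\gamma/3$, and~\eqref{eq:EE0} yields
\begin{equation*}
  \sE(\bt+\sigma)\le\sE(\bt)-c_0\gamma/3+C\gamma^2\Lambda<\sE(\bt).
\end{equation*}
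This contradicts minimality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:slow}}
\label{sec:proofslow}

Let $\bt$ be a minimiser and $u=u_\bt$. By~\eqref{eq:EE0}, $\|v_\bt\|_\infty\le C\gamma\sqrt\Lambda<\rho/2$. The constraint $\|v\|_\infty\le\rho$ is thus inactive, and $u$ solves~\eqref{eq:main} away from the points $\pm t_n$. On each arc $v_\bt$ and $\ddot v_\bt$ are uniformly small, and hence so is $\dot v_\bt$. It follows that $\dot u(t_n-)$ and $\dot u(t_n+)$ have the same sign. We show that their squares agree.

Fix $n$. Let $\xi$ be smooth, odd, supported near $\pm t_n$ and equal to $1$ near $t_n$, and put $\Psi_\eps=\mathrm{id}+\eps\xi$. Replacing $t_n$ by $t_n+\eps$ gives a schedule $\bt^\eps$ for small $|\eps|$. By~\eqref{eq:lip} and~\eqref{eq:EE0}, the function $y_\eps:=u_{\bt^\eps}\circ\Psi_\eps$ lies in $q_\bt+B_\bt$ and is bounded in $H^1_{\rm loc}$. Using minimality, \eqref{eq:local} and Lemma~\ref{lem:inner}, we get
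\begin{align*}
  \sE(\bt)\le\sE(\bt^\eps)&=\sF(\bt,y_\eps)+J(y_\eps)-J(y_\eps\circ\Psi_\eps^{-1})\\
  &\le\sE(\bt)-C^{-1}\|y_\eps-u\|_{H^1}^2+J(y_\eps)-J(y_\eps\circ\Psi_\eps^{-1}).
\end{align*}
The difference of the actions is $O(\eps)$, so $y_\eps-u\to0$ in $H^1$. A change of variables then shows that this difference equals $-\eps\mathcal G+o(\eps)$, where
\begin{equation*}
  \mathcal G:=\int_\RR\Bigl(\bigl(V(u)-\tfrac12\dot u^2\bigr)\dot\xi-\gamma\xi\dot u\,\Delta_Tu\Bigr)dt=\dot u(t_n+)^2-\dot u(t_n-)^2.
\end{equation*}
The last equality follows by integrating by parts and using the equation. The difference of the actions is nonnegative for both signs of $\eps$, so $\mathcal G=0$. Thus $u$ is a $C^2$ solution of~\eqref{eq:main} on $\RR$.

Finally, $\sum w(L_n)<\infty$ implies $L_n\to T/2$, and $v_\bt\in H^1$ tends to $0$ at infinity. So $u(t_{2j-1}+\cdot)$ converges to the function $Q$ made of alternating upper and lower arcs of length $T/2$. These arcs have equal energies, so $Q$ solves $\ddot Q=V'(Q)$. It is $T$-periodic, and hence also solves~\eqref{eq:main}. \qed

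\section{The speed limit}
\label{sec:end}

\begin{proposition}
  \label{prop:non}
  Let $g$ satisfy~\eqref{eq:G} and $g''\ge-1$, and let $c\ge c_*$. Then a bounded solution of~\eqref{eq:main} that is negative near $-\infty$ is nowhere positive.
\end{proposition}

\begin{proof}
Let $\lambda>0$ be a zero of $\chi$, and put $B(t)=\gamma\lambda^{-1}\sinh(\lambda\max(T-|t|,0))$. A direct computation gives $\int B=1-\lambda^{-2}<1$ and
\begin{equation*}
  (\lambda^2-\partial_t^2)(u-B*u)=u-\ddot u+\gamma\Delta_Tu.
\end{equation*}
A bounded solution therefore satisfies $u=G*h(u)$, where
\begin{equation*}
  h(u):=u-V'(u),\qquad G:=\frac{e^{-\lambda|\cdot|}}{2\lambda}*\sum_{n\ge0}B^{*n}.
\end{equation*}
The function $h$ is nondecreasing with $h(0)=0$. The kernel $G$ is even and positive, with $\int G=1$.

Let $U(t):=\max(0,\sup_{s\le t}u(s))$. This function is Lipschitz and nondecreasing, vanishes near $-\infty$, has a limit $a$ at $\infty$, and satisfies $U\le G*h(U)$. Let $m$ be the measure $dh(U)$. If $m=0$, then $U=0$ and we are done.

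Suppose $m\ne0$. The distribution function $\Gamma$ of $G$ satisfies $\Gamma(t)+\Gamma(-t)=1$. Hence
\begin{equation*}
  \int G*h(U)\,dm=\iint\Gamma(t-s)\,dm(s)\,dm(t)=\tfrac12h(a)^2,
\end{equation*}
and so
\begin{equation*}
  \int\bigl(U-G*h(U)\bigr)dm=\int_0^a\bigl(v-h(v)\bigr)h'(v)\,dv=V(a)-\tfrac12V'(a)^2.
\end{equation*}
The right-hand side is at least $V(a-V'(a))\ge0$, because $V''\le1$. Thus $U(t_0)=(G*h(U))(t_0)>0$ at some point $t_0$. Choose $s\le t_0$ with $u(s)=U(t_0)$. Since $u(s-r)\le U(t_0-r)$ for all $r$ and $G>0$, we must have $h(u(s-r))=h(U(t_0-r))\ge0$ for all $r$. Then $u=G*h(u)\ge0$ everywhere, a contradiction.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}

\emph{Part 1.} For small $\gamma$ we may take $\bar v=2-C\sqrt\gamma$ in Lemma~\ref{lem:crit}, with $C$ large. In the first integral of~\eqref{eq:crit}, the interval $[\gamma,1]$ contributes at least $\int_\gamma^1v^{-1}(1-Cv-C\gamma/v)\,dv=\Lambda-O(1)$. By~\eqref{eq:time}, the interval $[1,\bar v]$ contributes at least $\Lambda/2-O(1)$, and the second integral is $\Lambda+O(1)$. So~\eqref{eq:crit} holds for $T\le1.2\Lambda$, and Proposition~\ref{prop:fast} applies when $c<c_*$. Larger $T$ are covered by Propositions~\ref{prop:mid} and~\ref{prop:slow}.

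\emph{Part 2} follows from Proposition~\ref{prop:non}.

\emph{Part 3.} Here we can take $M=\max_{z>0}(-\sin z/z)=0.217\ldots<0.22$. So the first case of Lemma~\ref{lem:crit} covers $T\le\pi/\sqrt{8\gamma+0.88}$.

The second entry in the definition of $1/c_1$ can be the larger one only if $\gamma<1/8$. In that case put $k=\sqrt{8\gamma}<1$ and $\bar v=2-k$. The condition $V(v)>\gamma v^2$ reads $\frac2\pi\sin\frac{\pi v}2>\frac{kv}2$. It holds at $\bar v$, since $k-\pi^2k^3/24>k-k^2/2$, and hence on $(0,\bar v]$ by concavity. As $2V(v)\le\min(v,2-v)^2$, the right-hand side of~\eqref{eq:crit} is at least
\begin{align*}
  \int_0^1\frac{dv}{\sqrt{v^2+k^2v}}+\int_0^1\frac{dv}{\sqrt{v^2+k^2}}+2\int_k^1\frac{dv}{\sqrt{v^2+k^2}}
  &=5\arsinh\frac1k-2\arsinh1\\
  &>\frac52\Lambda-\frac72.
\end{align*}
In the last step we used $\arsinh z>\log2z$. Proposition~\ref{prop:fast} now gives existence for $c_1\le c<c_*$.

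To see that $c_1<c_*$, we exhibit $T\le1/c_1$ for which $\chi>0$. If $\Lambda\le3.8$, take $T=\pi/\sqrt{8\gamma+0.88}$. We have $\chi(\lambda)\ge1-(1-\gamma T^2)\lambda^2+\gamma T^4\lambda^4/12$, which is positive if $T^{-2}<\gamma+\sqrt{\gamma/3}$. This condition reads
\begin{equation*}
  0.88<(\pi^2-8)\gamma+\pi^2\sqrt{\gamma/3},
\end{equation*}
and the right-hand side exceeds $0.89$ for $\gamma\ge e^{-3.8}$.

If $\Lambda\ge3.8$, take $T=\Lambda-1\le\frac54\Lambda-\frac74$. Only $\lambda=1+z$ with $z>0$ needs checking. Since $T\ge2.8$, we have $2/(T-\frac12)<0.87$ and $(1-e^{-T})^2>0.88$. Hence
\begin{equation*}
  \lambda^2-1\le2ze^{z/2}\le\frac{2e^{zT-1}}{T-\frac12}<(1-e^{-T})^2e^{zT-1}\le2\gamma(\cosh\lambda T-1).
\end{equation*}
This completes the proof. \qed

\appendix
\section{Tools from linear theory}
\label{app}

The first lemma is a finite-interval form of the principle that a linear functional differential equation without real characteristic roots has no positive solutions.

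\begin{lemma}
  \label{lem:osc}
  Let $c<c_*$. There are $\theta,R>0$ such that no positive $C^2$ function on a closed interval of length $R$ satisfies
  \begin{equation*}
    \sL u:=\ddot u-(1-\theta)u-\gamma\Delta_Tu\ge0
  \end{equation*}
  at all points at distance at least $T$ from the ends.
\end{lemma}

\begin{proof}
There is $\delta>0$ with $\chi(\lambda)\ge\delta\cosh\lambda T$ on $\RR$. For $\phi_0(t)=e^{-\eps t^2}$ and $\lambda=2\eps t$,
\begin{equation*}
  \sL\phi_0/\phi_0=-\chi(\lambda)-2\eps+\theta+2\gamma(1-e^{-\eps T^2})\cosh\lambda T,
\end{equation*}
which is negative once $\eps$ and $\theta$ are fixed small enough. Let $\phi(t)=\phi_0(t)\zeta(|t|-a)$, where $\zeta\colon\RR\to[0,1]$ is smooth, equal to $1$ on $(-\infty,0]$ and equal to $0$ on $[T/2,\infty)$. Then $\sL\phi<0$ for $|t|\le a-T$ and $\sL\phi\le0$ for $|t|\ge a+T/2$. In between,
\begin{equation*}
  \sL\phi\le\bigl(C(1+\lambda^2)-\gamma e^{|\lambda|T-\eps T^2}\bigr)\phi_0<0
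\end{equation*}
if $a$ is large. Take $R=2a+3T$ and centre the interval at $0$. A function $u$ as in the statement would give $0\le\int\phi\,\sL u=\int u\,\sL\phi<0$.
\end{proof}

\begin{lemma}
  \label{lem:arcs}
  Let $g$ satisfy~\eqref{eq:G}. There are $\ell\ge2$ and $\kappa>0$ such that the following holds for $L\ge\ell$.
  \begin{enumerate}
  \item There are lower, upper and crossing arcs $q$ of length $L$, depending smoothly on $L$. Their energies $\frac12\dot q^2-V(q)$ are $-E(L)$, $-E(L)$ and $E^c(L)$, where $E$ and $E^c$ are strictly decreasing and comparable to $e^{-L}$. At distance $d$ from the nearer end, $\operatorname{dist}(q,2\ZZ)\le Ce^{-d}$.
  \item On each arc, $\int(\dot z^2+V''(q)z^2)\,dt\ge\kappa\|z\|_{H^1}^2$ for all $z\in H_0^1$.
  \item If $\ddot z=V''(q)z$ on a subinterval $[s,s']$ of an arc with $s'-s\ge1$, then $\|z\|_{L^2(s,s')}\le C(|z(s)|+|z(s')|)$.
  \end{enumerate}
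\end{lemma}

\begin{proof}
1. For the crossing arc, $L=2\int_0^1(2V+2E^c)^{-1/2}dv$, and~\eqref{eq:time} applies. For the lower arc, $L=2\int_m^1(2V-2E)^{-1/2}dv$ with $V(m)=E$. On $[0,1/2]$ we can write $v=\varphi(\sqrt{2V(v)})$ with $\varphi$ smooth and $\varphi'(0)=1$. The substitution $\sqrt{2V}=\sqrt{2E}\cosh\vartheta$ turns the integral over $[m,1/2]$ into $\int\varphi'(\sqrt{2E}\cosh\vartheta)\,d\vartheta$. This gives
\begin{equation*}
  L=\log(1/E)+O(1),\qquad dL/dE=-(1+o(1))/E\qquad\text{as }E\to0.
\end{equation*}
It also shows that the descent from $1$ to $v$ takes at most $\log(1/v)+C$. The upper arc is the reflection of the lower one in the value $1$.

2. Let $K$ solve $\dot K=-\sqrt{2V(K)}$ with $K(0)=1$. Then $k:=-\dot K$ is positive, decays exponentially, and solves $\ddot k=V''(K)k$. Choose a smooth $f\ge0$ with compact support such that $V''(K)+f\ge1/2$ on $[0,\infty)$. The function
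\begin{equation*}
  \psi(t):=k(t)\int_0^tk(s)^{-2}\int_s^\infty f(r)k(r)\,dr\,ds
\end{equation*}
is nonnegative, decays exponentially, and solves $-\ddot\psi+V''(K)\psi=f$.

Place the arc on $[0,L]$ and put $\phi(t)=1+\psi(t)+\psi(L-t)$, so that $1\le\phi\le C$. The function $V''(q)$ is symmetric about $L/2$, and $V''(q)-V''(K)\to0$ uniformly on $[0,L/2]$ as $L\to\infty$. Hence $-\ddot\phi+V''(q)\phi\ge1/4$ for large $L$. For $z\in H_0^1$ we obtain
\begin{equation*}
  \int\bigl(\dot z^2+V''(q)z^2\bigr)=\int\phi^2\Bigl(\frac d{dt}\frac z\phi\Bigr)^2+\int\frac{-\ddot\phi+V''(q)\phi}{\phi}\,z^2\ge C^{-1}\int z^2.
\end{equation*}
Since $V''$ is bounded, the $H^1$ estimate follows.

3. Subtract from $z$ a piecewise affine function with the same boundary values, supported within distance $1/2$ of $s$ and $s'$. Test the equation with the difference and apply part 2.
\end{proof}

\begin{thebibliography}{99}
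\small
\bibitem{AC} W. Atkinson and N. Cabrera, Motion of a Frenkel-Kontorowa dislocation in a one-dimensional crystal, \emph{Phys. Rev.} 138 (1965), A763--A766.
\bibitem{BFRW} P. W. Bates, P. C. Fife, X. Ren and X. Wang, Traveling waves in a convolution model for phase transitions, \emph{Arch. Rational Mech. Anal.} 138 (1997), 105--136.
\bibitem{BV} J. B. van den Berg and R. C. Vandervorst, Second order Lagrangian twist systems: simple closed characteristics, \emph{Trans. Amer. Math. Soc.} 354 (2002), 1393--1420.
\bibitem{BM} S. Bolotin and R. S. MacKay, Multibump orbits near the anti-integrable limit for Lagrangian systems, \emph{Nonlinearity} 10 (1997), 1015--1029.
\bibitem{BSZ17} B. Buffoni, H. Schwetlick and J. Zimmer, Travelling waves for a Frenkel-Kontorova chain, \emph{J. Differential Equations} 263 (2017), 2317--2342.
\bibitem{BSZ19} B. Buffoni, H. Schwetlick and J. Zimmer, Travelling heteroclinic waves in a Frenkel-Kontorova chain with anharmonic on-site potential, \emph{J. Math. Pures Appl.} 123 (2019), 1--40; arXiv:1607.08534.
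\bibitem{FK} J. Frenkel and T. Kontorova, On the theory of plastic deformation and twinning, \emph{J. Phys. USSR} 1 (1939), 137--149.
\bibitem{IK} G. Iooss and K. Kirchg\"assner, Travelling waves in a chain of coupled nonlinear oscillators, \emph{Comm. Math. Phys.} 211 (2000), 439--464.
\bibitem{IP} G. Iooss and D. E. Pelinovsky, Normal form for travelling kinks in discrete Klein-Gordon lattices, \emph{Physica D} 216 (2006), 327--345.
\bibitem{KZ09} C.-F. Kreiner and J. Zimmer, Heteroclinic travelling waves for the lattice sine-Gordon equation with linear pair interaction, \emph{Discrete Contin. Dyn. Syst.} 25 (2009), 915--931.
\bibitem{KZ11} C.-F. Kreiner and J. Zimmer, Existence of subsonic heteroclinic waves for the Frenkel-Kontorova model with piecewise quadratic on-site potential, \emph{Nonlinearity} 24 (2011), 1137--1163.
\bibitem{MA} R. S. MacKay and S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, \emph{Nonlinearity} 7 (1994), 1623--1643.
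\bibitem{Ne} Z. Nehari, Characteristic values associated with a class of nonlinear second-order differential equations, \emph{Acta Math.} 105 (1961), 141--175.
\bibitem{PT} L. A. Peletier and W. C. Troy, \emph{Spatial Patterns: Higher Order Models in Physics and Mechanics}, Birkh\"auser, 2001.
\bibitem{vS} W. van Saarloos, Front propagation into unstable states, \emph{Phys. Rep.} 386 (2003), 29--222.
\bibitem{SZE} A. V. Savin, Y. Zolotaryuk and J. C. Eilbeck, Moving kinks and nanopterons in the nonlinear Klein-Gordon lattice, \emph{Physica D} 138 (2000), 267--281.
\bibitem{So} C. Sourdis, Traveling kinks in an infinite array of weakly coupled pendula, arXiv:1906.00527.
\end{thebibliography}

\end{document}
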